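\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mresult}[thm]{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\codim}{\operatorname{codim}}

\title{The G\"ottsche Threshold for Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of degree $d$ hypersurfaces with prescribed isolated singularities in a general linear system is a polynomial in $d$ when $d$ is large. We determine how large $d$ has to be. For plane curves with singularities of any analytic or topological types, of total codimension $k$, the polynomial is correct whenever $k\le 2d-2$. This extends G\"ottsche's threshold, proved for nodes by Kleiman and Shende, to all singularities. In $\PP^n$ the range is $k\le n(d-2)+2$, once $d$ exceeds a constant depending only on $n$. Both ranges are sharp. On an arbitrary smooth projective variety, a $k$-jet ample line bundle suffices. The proofs rest on a computation of the codimension of the set of hypersurfaces whose singularities are not versally deformed by the linear system.
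\end{abstract}

\section{Introduction}

One of the oldest questions of enumerative geometry asks how many members of a linear system have a given list of singularities. The answer usually comes as a polynomial. For example, a general three-dimensional system of plane curves of large degree $d$ contains $50d^2-192d+168$ curves with a tacnode. For $d=3$ this polynomial gives $42$, which is the true number. For $d=2$ it gives $-16$.

Li and Tzeng \cite{LT} and Rennemo \cite{Re} showed that such a polynomial exists for every list of isolated singularities. Their theorems apply when the linear system is sufficiently ample, and they leave the following question open:
\begin{quote}
\emph{For which degrees does the polynomial give the true count?}
\end{quote}
For plane curves with $k$ nodes, G\"ottsche \cite{Go} conjectured that $k\le 2d-2$ is enough, and Kleiman and Shende \cite{KS} proved it. We are not aware of a sharp answer for arbitrary singularities of plane curves, or for nodal hypersurfaces of higher dimension.

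In this paper we show that the range does not depend on the kind of singularities. The polynomials remain correct up to the point where the linear system is forced to contain a hypersurface singular along a line, and at that point one of them fails. For plane curves we prove this in every degree. In $\PP^n$ we prove it in all but finitely many degrees.

The difficulty is that the prescribed singular points can collide or degenerate, and a linear system of low degree might contain too many of the resulting limits. We do not try to list the limits. Instead we show that, in the stated range, the singularities of \emph{every} member of a general linear system are deformed versally. The limits then occur in the same codimension as they do in large degree.

\section{Main results}\label{main}

Let $X$ be a smooth connected complex projective variety of dimension $n\ge2$, and let $L$ be a line bundle on $X$. Let $\TT=(\TT_1,\dots,\TT_r)$ be a list of analytic types of isolated hypersurface singularities. When $n=2$, we also allow a list of topological types.

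The \emph{codimension} $k_i$ of an analytic type is its Tjurina number. The codimension of a topological type is the codimension of the equisingular stratum in a semiuniversal deformation. Put
\[
k:=k_1+\dots+k_r .
\]
Define $\mathsf N_\TT(X,L)$ to be the number of members of a general $\PP^k\subset|L|$ that have exactly $r$ singular points, of types $\TT_1,\dots,\TT_r$.

Recall that $L$ is \emph{$s$-very ample} if $H^0(L)\to H^0(L|_\xi)$ is onto for every subscheme $\xi$ of length at most $s+1$. It is \emph{$s$-jet ample} if the same holds whenever $\xi$ is defined by an ideal $\prod_p\mm_p^{\ell_p}$ with $\sum \ell_p\le s+1$. The second condition implies the first. The bundle $\OO_{\PP^n}(d)$ is $d$-jet ample. We use the following theorem.

\begin{thm}[Li--Tzeng \cite{LT}, Rennemo \cite{Re}]\label{universal}
There are a polynomial $\mathsf P_\TT$ in the Chern numbers of $(X,L)$ and an integer $s$, both depending only on $\TT$, such that $\mathsf N_\TT(X,L)=\mathsf P_\TT(X,L)$ whenever $L$ is $s$-very ample.
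\end{thm}

For $(\PP^n,\OO(d))$ we abbreviate these numbers as $\mathsf N_\TT(d)$ and $\mathsf P_\TT(d)$. The singularity $xy^2+x^{k-1}+z_1^2+\dots+z_{n-2}^2$, which has codimension $k$, is denoted by $\mathsf D_k$.

\begin{mresult}\label{mr1}
For plane curves of degree $d\ge2$ and every list $\TT$,
\[
\mathsf N_\TT(d)=\mathsf P_\TT(d)\qquad\text{provided } k\le 2d-2.
\]
For every $d\ge3$, the equality fails for $\TT=\mathsf D_{2d-1}$.
\end{mresult}

\begin{mresult}\label{mr2}
For each $n\ge3$ there is an integer $d_0(n)$ with the following property. For hypersurfaces of degree $d\ge d_0(n)$ in $\PP^n$ and every list $\TT$,
\[
\mathsf N_\TT(d)=\mathsf P_\TT(d)\qquad\text{provided } k\le n(d-2)+2.
\]
For every such $d$, the equality fails for $\TT=\mathsf D_{n(d-2)+3}$.
\end{mresult}

The constant $d_0(n)$ does not depend on $\TT$. We do not determine the sharp range for $d<d_0(n)$. In those degrees the next result gives the range $k\le d$.

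\begin{mresult}\label{mr3}
For every $X$ and every list $\TT$, we have $\mathsf N_\TT(X,L)=\mathsf P_\TT(X,L)$ provided $L$ is $k$-jet ample.
\end{mresult}

Main Results \ref{mr1} and \ref{mr2} come from a statement that does not mention $\TT$. Call a hypersurface \emph{versal} if its singularities are isolated and the complete linear system deforms all of them versally and independently (Definition \ref{versal}). Let $\Lambda\subset|\OO_{\PP^n}(d)|$ be the set of hypersurfaces that are singular along a line. It is irreducible, of codimension
\[
(d+1)+(n-1)d-2(n-1)=n(d-2)+3 .
\]

\begin{mresult}\label{mr4}
Suppose that $n=2$ and $d\ge2$, or that $n\ge3$ and $d\ge d_0(n)$. Then $\Lambda$ is the only irreducible component of the set of non-versal hypersurfaces that has codimension at most $n(d-2)+3$.
\end{mresult}

\section{Comparison with other methods}

The proofs of Theorem \ref{universal} follow an idea of G\"ottsche \cite{Go}. One attaches a finite subscheme to each singular point, and expresses the count as a Chern number on a subvariety of the Hilbert scheme of points. We use the same Chern number. To show that it is enumerative, these proofs ask $L$ to separate all the auxiliary subschemes, whose length exceeds $k$. In our range $L$ need not separate them.

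Better bounds are known for nodal curves, where the existence of the polynomials was proved by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}. The latter authors showed that $k$-very ampleness suffices. In the plane, Fomin and Mikhalkin \cite{FM} obtained the range $d\ge 2k$, Block \cite{Bl} obtained $d\ge k$, and Kleiman and Shende \cite{KS} obtained $k\le2d-2$. These arguments recognize a $k$-nodal curve by its geometric genus, which does not distinguish other singularities.

Versality has been studied in terms of the total Tjurina number $\tau$. Shustin and Tyomkin \cite{ST} and du Plessis and Wall \cite{dPW} proved that a hypersurface with $\tau<4(d-1)$ is versal. This does not give our results, for two reasons.
\begin{itemize}\itemsep=0pt
\item Singularities have moduli, so a general $\PP^k$ contains members with $\tau>k$. An ordinary quadruple point of a curve has $\tau=9$ and appears when $k=8$.
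\item For $n\ge5$ and large $d$, the number $n(d-2)+2$ is itself greater than $4(d-1)$.
\end{itemize}
We handle the first point with the integral closure of the Tjurina ideal, following Teissier \cite{Te}. For the second, we extract a curve from the Hilbert function of the singular scheme, by the method of Bigatti, Geramita and Migliore \cite{BGM}. We then count the conditions that this curve imposes.

Finally, Slavov \cite{Sl} proved that for large $d$ the set $\Lambda$ is the largest family of hypersurfaces with non-isolated singularities. The new part of Main Result \ref{mr4} concerns isolated singularities.

\section{A few remarks on versality}\label{remarks}

Let $F$ be a nonzero section of $L$, with local equation $f$. The \emph{Tjurina scheme} $Z_F\subset X$ is defined by the ideal $(f,\partial f/\partial x_1,\dots,\partial f/\partial x_n)$. We denote by
\[
\overline Z_F\subset Z_F
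\]
the subscheme defined by the integral closure of this ideal. The two schemes have the same support. On $\PP^n$, Euler's identity shows that $Z_F$ is cut out by the partial derivatives of the form $F$.

\begin{defn}\label{versal}
The section $F$ is \emph{versal} if $Z_F$ is finite and $H^0(L)\to H^0(L|_{Z_F})$ is onto. The set of non-versal points of $|L|$ is denoted by $\mathsf B(L)$.
\end{defn}

The set $\mathsf B(L)$ is closed. Indeed, finiteness of $Z_F$ is an open condition. Where it holds, the restriction maps form a map of coherent sheaves that commutes with base change.

We need the following standard fact \cite[Section II.1]{GLS}. Let $\Sigma$ be a finite set of smooth points and isolated singular points of $\{F=0\}$. Let $\mathsf{Def}$ be the product of the bases of the semiuniversal deformations of the germs at $\Sigma$, realized as families of hypersurfaces near $\Sigma$. Then there is a holomorphic germ
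\begin{equation}\label{psi}
\psi\colon (H^0(L),F)\longrightarrow \mathsf{Def},
\end{equation}
together with biholomorphisms of $X$ near $\Sigma$ that carry $\{G=0\}$ to the fibre over $\psi(G)$. They depend holomorphically on $G$ and are the identity for $G=F$. The differential of $\psi$ is the restriction map to $\bigoplus_{p\in\Sigma}\OO_{Z_F,p}$. In particular, $\psi$ is a submersion when $F$ is versal.

\section{The integral closure lemma}

All our codimension estimates start from the following form of Teissier's idealistic Bertini theorem \cite{Te}. We include its proof.

\begin{lmm}[integral closure lemma]\label{icl}
Let $Y\subset|L|$ be an irreducible subvariety and let $F$ be a general point of $Y$. Then
\[
\codim Y\ \ge\ \operatorname{rank}\bigl(H^0(L)\to H^0(L|_{\overline Z_F})\bigr).
\]
\end{lmm}

\begin{proof}
Replace $Y$ by a smooth dense open subset of its cone in $H^0(L)\setminus\{0\}$. It suffices to show that every section in the tangent space $T_FY\subset H^0(L)$ vanishes on $\overline Z_F$.

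Let $f(t,x)$ be a local equation of the universal hypersurface in $Y\times X$. Let $\mathcal J$ be the ideal sheaf generated by $f$ and the $\partial f/\partial x_i$. On the normalized blow-up of $\mathcal J$, this ideal vanishes along finitely many prime divisors. After shrinking $Y$, we may assume that each of them dominates $Y$.

Let $E$ be one of these divisors, and let $\lambda$ be the order of $\mathcal J$ along it. At a general point of $E$, the map $E\to Y$ is a submersion. So the blow-up has local coordinates $(t,u,w)$ there, with $E=\{u=0\}$. The function $f(t,x(t,u,w))$ is divisible by $u^\lambda$, and hence so is its derivative with respect to $t_j$, which is
\[
\frac{\partial f}{\partial t_j}+\sum_i\frac{\partial f}{\partial x_i}\,\frac{\partial x_i}{\partial t_j}.
\]
The terms of the sum are divisible by $u^\lambda$, so $\partial f/\partial t_j$ is too. This holds for every $E$, and therefore $\partial f/\partial t_j$ is integral over $\mathcal J$. An equation of integral dependence can be restricted to the fibre over $F$. On that fibre, the sections $\partial f/\partial t_j$ span $T_FY$.
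\end{proof}

The next two lemmas let us pass from $\overline Z_F$ back to $Z_F$. In both, $(R,\mm)$ is the local ring of $\CC^n$ at the origin, $I$ is an $\mm$-primary ideal, $\overline I$ is its integral closure, and $\ell:=\dim R/\overline I$.

\begin{lmm}\label{lech}
We have $\dim R/I\le n!\,\ell$. If $n=2$, then $\dim R/I\le 2\ell-\sqrt\ell$.
\end{lmm}

\begin{proof}
Write $e(\cdot)$ for the Hilbert--Samuel multiplicity. The ideal $I$ contains a reduction generated by a regular sequence, so $\dim R/I\le e(I)=e(\overline I)$. The first assertion is now Lech's inequality $e(\overline I)\le n!\,\ell$ \cite{Le}.

Let $n=2$, and let $I_0$ be a monomial initial ideal of $\overline I$. It has colength $\ell$. Since $I_0^{\,t}$ lies in the initial ideal of $\overline I^{\,t}$, we have $e(\overline I)\le e(I_0)$. The number $e(I_0)$ is twice the area under the Newton polygon of $I_0$.

Let $c_i$ be least with $x^iy^{c_i}\in I_0$, so that $\sum c_i=\ell$. After exchanging $x$ and $y$ if necessary, $c_0\ge\sqrt\ell$. The Newton polygon lies on or below the broken line through the points $(i,c_i)$. The area under that line is $\ell-c_0/2$.
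\end{proof}

\begin{lmm}\label{loewy}
We have $\mm^\ell\subset I$.
\end{lmm}

\begin{proof}
Skoda's theorem \cite[Theorem 9.6.21]{La} says that the multiplier ideal of $I^n$ is contained in $I$. Thus $g\in I$ as soon as
\begin{equation}\label{skoda}
v(g)+A(v)>n\,v(I)
\end{equation}
for every divisorial valuation $v$ centred at the origin, where $A(v)$ is the log discrepancy. The $\ell$-th powers of linear forms generate $\mm^\ell$. So it is enough to check \eqref{skoda} for $g=x_1^\ell$, in arbitrary linear coordinates.

Let $N\subset R$ be the free $\CC[x_1]_{(x_1)}$-module with basis $1,x_2,\dots,x_n$. The submodule $N\cap\overline I$ has colength $\ell'\le\ell$. It therefore has a basis
\[
h_i=a_{i1}(x_1)+\sum_{j\ge2}a_{ij}(x_1)\,x_j,\qquad i=1,\dots,n,
\]
and $\det(a_{ij})$ is $x_1^{\ell'}$ times a unit. Column operations give
\[
dx_1\wedge\sum_{i=1}^n(-1)^{i-1}h_i\,dh_1\wedge\dots\wedge\widehat{dh_i}\wedge\dots\wedge dh_n
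=\det(a_{ij})\,dx_1\wedge\dots\wedge dx_n .
\]
Each term on the left is $x_1h_1\cdots h_n$ times a wedge product of logarithmic differentials. Such a product has at most a simple pole along the divisor of $v$. The right side has order $\ell'v(x_1)+A(v)-1$ along that divisor. Since $h_i\in\overline I$, we have $v(h_i)\ge v(I)$. Hence
\[
\ell'v(x_1)+A(v)\ge v(x_1)+n\,v(I)>n\,v(I).\qedhere
\]
\end{proof}

\section{Counting hypersurfaces on any variety}\label{general}

In this section we prove Main Result \ref{mr3}. It follows from the two theorems below. The second one will also be used for projective space.

\begin{thm}\label{jet}
If $L$ is $k$-jet ample, then $\codim\mathsf B(L)>k$.
\end{thm}

\begin{thm}\label{count}
If $\dim|L|\ge k$ and $\codim\mathsf B(L)>k$, then $\mathsf N_\TT(X,L)=\mathsf P_\TT(X,L)$ for every list $\TT$ of codimension $k$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{jet}]
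Suppose that $\mathsf B(L)$ has a component of codimension at most $k$, and let $F$ be a general point of it. Since $L$ is $k$-very ample, Lemma \ref{icl} shows that $\overline Z_F$ has no subscheme of length $k+1$. So $\overline Z_F$ is finite, and its local lengths $\ell_p$ add up to at most $k$. By Lemma \ref{loewy}, $Z_F$ lies in the scheme defined by $\prod\mm_p^{\ell_p}$. Jet ampleness now shows that $F$ is versal, a contradiction.
\end{proof}

Before proving Theorem \ref{count}, we set up the relevant Chern number. Fix an integer $q$ such that every germ of one of the types $\TT_i$ is $q$-determined. The $q$-jets of type $\TT_i$ form a constructible subset of $R/\mm^{q+1}$ of pure codimension $k_i+n$; see \cite[Sections I.2 and II.2]{GLS}.

To a germ $f$ of type $\TT_i$ at a point $p$, attach the scheme with ideal $(f)+\mm_p^{q+1}$. Its length $m_i$ depends only on $q$ and the multiplicity of $f$. Put $m:=\sum m_i$. Let $W^\circ\subset\operatorname{Hilb}^m(X)$ be the set of disjoint unions of such schemes, one for each $i$. Let $W$ be its closure, with the reduced structure. Both sets are preserved by local biholomorphisms of $X$.

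Two jets give the same scheme exactly when they differ by a unit. So the jets giving a fixed scheme form a set of codimension $m_i$ in $R/\mm^{q+1}$. It follows that $W$ has pure dimension $m-k$.

Let $L^{[m]}$ be the vector bundle on $W$ with fibre $H^0(L|_\xi)$ over $\xi$. Restriction of sections defines a section $\sigma$ of $\OO(1)\boxtimes L^{[m]}$ on $|L|\times W$. It vanishes at $(F,\xi)$ exactly when $\xi\subset\{F=0\}$. For any $\PP^k\subset|L|$,
\begin{equation}\label{euler}
\int_{\PP^k\times W}c_m\bigl(\OO(1)\boxtimes L^{[m]}\bigr)=\int_W c_{m-k}\bigl(L^{[m]}\bigr)=:\mathsf E(L).
\end{equation}
The last integral is defined for every line bundle $L$.

\begin{prp}\label{zeros}
Let $\PP^k\subset|L|$ be general. The zeros $(F,\xi)$ of $\sigma$ on $\PP^k\times W$ with $F$ versal are finitely many reduced points. They correspond bijectively to the versal members of $\PP^k$ whose singularities are exactly $\TT$.
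\end{prp}

\begin{proof}
Let $\mathsf I(L)\subset H^0(L)\times W$ be the zero scheme of the restriction map. Call a pair $(F,\xi)$ \emph{good} if $\xi\in W^\circ$ and $\xi$ has ideal $(F)+\mm_p^{q+1}$ at each of its points $p$. In that case $F$ has singularities $\TT_1,\dots,\TT_r$ at these points. We claim that near any of its points with $F$ versal,
\begin{itemize}
\item[$(*)$] $\mathsf I(L)$ is reduced of pure dimension $h^0(L)-k$, and the good pairs are dense in it.
\end{itemize}

Let $A$ be very ample and put $L':=L\otimes A^t$ with $t$ large. Then $\mathsf I(L')$ is a vector bundle over $W$ of rank $h^0(L')-m$. The good pairs are dense in each fibre over $W^\circ$. So $(*)$ holds for $L'$ at every point.

Now let $(F,\xi)\in\mathsf I(L)$ with $F$ versal, and let $\Sigma$ be the support of $\xi$. Choose a section $g$ of $A^t$ that is nonzero on $\Sigma$. Then $F$ and $gF$ define the same hypersurface near $\Sigma$. The maps \eqref{psi} for $(L,F)$ and $(L',gF)$ are submersions onto the same space $\mathsf{Def}$. For the second map this holds because $gH^0(L)\subset H^0(L')$.

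Consider the germ in $\mathsf{Def}\times W$ of the space of pairs for which the subscheme lies on the hypersurface. The biholomorphisms of Section \ref{remarks} identify the germs of $\mathsf I(L)$ at $(F,\xi)$ and of $\mathsf I(L')$ at $(gF,\xi)$ with its pullbacks under the two submersions. These identifications preserve good pairs. Hence $(*)$ passes from $L'$ to $L$.

Next, let $(F,\xi)$ be good with $F$ versal, and apply \eqref{psi} to all singular points of $F$. Since $\psi$ is a submersion, we can smooth the singular points outside $\xi$ while keeping the others. So the good pairs with no further singular points are dense in the versal part of $\mathsf I(L)$, and they form a constructible set. Their complement has smaller dimension, and a general $\PP^k$ misses its image. By Bertini's theorem, the preimage of $\PP^k$ in the projectivized versal part is finite and reduced. Finally, a hypersurface whose singularities are exactly $\TT$ belongs to exactly one good pair.
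\end{proof}

\begin{prp}\label{EP}
For every line bundle $L$, we have $\mathsf E(L)=\mathsf P_\TT(X,L)$.
\end{prp}

\begin{proof}
Put $L_t:=L\otimes A^t$ with $A$ very ample. For large $t$, Theorem \ref{jet}, Proposition \ref{zeros} and Theorem \ref{universal} give
\[
\mathsf E(L_t)=\mathsf N_\TT(X,L_t)=\mathsf P_\TT(X,L_t).
\]
The right side is a polynomial in $t$. So is the left side. Indeed, $([A]-1)^{n+1}=0$ in the Grothendieck group of $X$, and the functor taking a vector bundle $E$ to $E^{[m]}$ is exact. Hence the Chern character of $L_t^{[m]}$ is a polynomial in $t$, for $t\ge0$. Now put $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
A general $\PP^k$ misses $\mathsf B(L)$. Apply Proposition \ref{zeros}, equation \eqref{euler} and Proposition \ref{EP}.
\end{proof}

\section{Counting plane curves}\label{plane}

In this section we prove Main Result \ref{mr4} for $n=2$. We begin with facts on Hilbert functions that hold in every $\PP^n$ and will be used again in Section \ref{space}.

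\subsection{Hilbert functions of finite schemes}

Let $S$ be the homogeneous coordinate ring of $\PP^n$. For a subscheme $\xi$ with saturated ideal $I$, put
\[
H_\xi(j):=\dim (S/I)_j,\qquad h_\xi(j):=H_\xi(j)-H_\xi(j-1).
\]
Suppose that $\xi$ is finite, and let $l$ be a general linear form. Then $h_\xi$ is the Hilbert function of $S/(I,l)$, and $\sum_j h_\xi(j)=\len\xi$. The scheme $\xi$ imposes independent conditions on forms of degree $d$ exactly when $h_\xi(d+1)=0$. Macaulay's bound \cite[Section 4.2]{BH}, valid for any standard graded algebra, gives
\begin{equation}\label{mac}
h_\xi(j)\le j\quad\Longrightarrow\quad h_\xi(j)\ge h_\xi(j+1)\ge h_\xi(j+2)\ge\cdots.
\end{equation}
The next lemma is a version of a result of \cite{BGM}. We prove it in the form we need, in which $\xi$ may be non-reduced.

\begin{lmm}\label{curve}
Suppose that $h_\xi(j)=h_\xi(j+1)=e$ with $1\le e\le j$. Let $K$ be the ideal generated by the forms of degree at most $j$ in $I$. Then $K$ is $j$-regular, $K_{j+1}=I_{j+1}$, and $K$ defines a one-dimensional scheme of degree $e$.
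\end{lmm}

\begin{proof}
The algebra $S/(K,l)$ has dimension $e$ in degree $j$. In degree $j+1$ its dimension is at least $e$ because $K\subset I$, and at most $e$ by Macaulay's bound. So $(K,l)_{j+1}=(I,l)_{j+1}$. Since $l$ is not a zero divisor on $S/I$, we get $I_{j+1}=K_{j+1}+lI_j=K_{j+1}$.

By Gotzmann's persistence and regularity theorems \cite[Section 4.3]{BH}, $S/(K,l)$ has dimension $e$ in every degree $\ge j$, and $(K,l)$ is $j$-regular. Moreover $(K:l)_j=K_j$, because $K_j=I_j$. By the criterion of Bayer and Stillman \cite[Theorem 1.10]{BS}, an ideal generated in degrees $\le j$ with these last two properties is $j$-regular.

The scheme defined by $K$ has a finite hyperplane section, so it has dimension at most one. Its Hilbert polynomial agrees with $H_\xi$ at $j$ and $j+1$, and therefore has slope $e$.
\end{proof}

Let $F$ be a form of degree $d$ with $Z_F$ finite, and let $\xi\subset Z_F$. The forms of degree $d-1$ through $\xi$ have no common curve. So \eqref{mac} and Lemma \ref{curve} give
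\begin{equation}\label{strict}
j\ge d-2\ \text{ and }\ 1\le h_\xi(j)\le j\quad\Longrightarrow\quad h_\xi(j+1)<h_\xi(j).
\end{equation}

\subsection{The non-versal plane curves}

For $\xi=Z_F$, the bound on the length in the following lemma is the plane case of the criterion of \cite{ST,dPW}.

\begin{lmm}\label{fourd}
Let $F$ be a reduced plane curve of degree $d\ge2$. If $\xi\subset Z_F$ fails to impose independent conditions in degree $d$, then
\[
d\ge5,\qquad H_\xi(d)\ge4d-5\qquad\text{and}\qquad\len\xi\ge4d-4 .
\]
\end{lmm}

\begin{proof}
Write $h=h_\xi$. The scheme $\xi$ lies on two curves of degree $d-1$ with no common component, so $h(d-1)\le d-2$. Since $h(d+1)\ge1$, \eqref{mac} and \eqref{strict} give $h(d)\ge2$ and $h(d-1)\ge3$. Thus $d\ge5$.

Next, $h(d-2)\ge4$. Indeed, either $h(d-2)=d-1$, or \eqref{strict} applies with $j=d-2$. By \eqref{mac}, it follows that $h(j)\ge\min(j+1,4)$ for all $j\le d-2$. Hence
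\[
H_\xi(d)\ge(1+2+3)+4(d-4)+3+2=4d-5,
\]
and the length is greater by at least $h(d+1)$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{mr4} for $n=2$]
Let $Y$ be a component of $\mathsf B(\OO(d))$ of codimension at most $2d-1$, and let $F\in Y$ be general.

Suppose that $F$ is reduced. Lemma \ref{fourd}, applied to $Z_F$, gives $d\ge5$ and $\len Z_F\ge4d-4$. By Lemma \ref{icl},
\[
H_{\overline Z_F}(d)\le2d-1<4d-5 .
\]
Lemma \ref{fourd}, applied to $\overline Z_F$, now shows that this scheme imposes independent conditions. So its length $\ell=\sum\ell_p$ is at most $2d-1$. By Lemma \ref{lech},
\[
\len Z_F\le\sum_p\bigl(2\ell_p-\sqrt{\ell_p}\bigr)\le2\ell-\sqrt\ell\le4d-2-\sqrt{2d-1}\le4d-5 .
\]
This is a contradiction.

So $F=G^2G'$ with $G$ of some degree $a$, where $1\le a\le d/2$. These curves form an irreducible set of codimension $a(4d-5a+3)/2$. This is a concave function of $a$. When $d\ge4$, its values at $a=2$ and $a=d/2$ are $4d-7$ and $3d(d+2)/8$, and both exceed $2d-1$. Hence $a=1$ and $Y=\Lambda$.
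\end{proof}

Together with Theorem \ref{count}, this proves the first assertion of Main Result \ref{mr1}.

\section{Counting hypersurfaces in projective space}\label{space}

Now let $n\ge3$. In this section, \emph{bounded} means bounded in terms of $n$ alone, and $d$ is large in terms of $n$. Since $n(d-2)+3\le nd$, the remaining case of Main Result \ref{mr4} follows from the next theorem.

\begin{thm}\label{big}
For large $d$, the only component of $\mathsf B(\OO_{\PP^n}(d))$ of codimension at most $nd$ is $\Lambda$.
\end{thm}

Fix such a component $Y$ and a general $F\in Y$, and write $Z=Z_F$ and $\overline Z=\overline Z_F$. By Lemma \ref{icl},
\begin{equation}\label{nd}
H_{\overline Z}(d)\le nd .
\end{equation}
The plan is as follows. If $Z$ is finite, we find a curve of degree at least four, in a bounded family, along which the derivatives of $F$ are proportional with coefficients of bounded degree. This imposes about $(n+1)d$ conditions on $F$, which is too many.

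We use general homogeneous coordinates $x_0,x_1,y_1,\dots,y_{n-1}$, and write $\partial_i$ for $\partial/\partial y_i$. By a \emph{curve} we mean a subscheme of pure dimension one without embedded points. It may be non-reduced.

\subsection{Finding the curve}

\begin{lmm}\label{small}
Let $C$ be a positive integer and $d>18C$. If $\xi$ is finite and $H_\xi(d)\le Cd$, then $h_\xi(j)$ is non-increasing and at most $3C$ for $j\ge d/2$.
\end{lmm}

\begin{proof}
Put $j_0=\lceil d/2\rceil$. If $h_\xi(j_0)>3C$, then \eqref{mac} gives $h_\xi(j)>3C$ for $3C\le j\le j_0$. Then $H_\xi(d)\ge3C(d/2-3C)>Cd$, which is false. So $h_\xi(j_0)\le3C\le j_0$, and \eqref{mac} applies.
\end{proof}

\begin{prp}\label{relation}
Suppose that $Z$ is finite. Then there are
\begin{itemize}\itemsep=0pt
\item a curve $\Gamma$ of degree $e\ge4$, disjoint from $\{x_0=x_1=0\}$,
\item a nonzero form $Q(x_0,x_1)$ of degree $b$, and sections $P_1,\dots,P_{n-2}$ of $\OO_\Gamma(b)$,
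\end{itemize}
such that $e$, $b$ and $|\chi(\OO_\Gamma)|$ are bounded, and
\begin{equation}\label{rel}
Q\,\partial_iF=P_i\,\partial_{n-1}F\quad\text{on }\Gamma,\qquad i=1,\dots,n-2 .
\end{equation}
\end{prp}

\begin{proof}
We first bound the length of $Z$. By \eqref{nd} and Lemma \ref{small}, $h_{\overline Z}(d)\le3n$. By \eqref{strict}, $h_{\overline Z}$ then decreases strictly until it vanishes. So $\len\overline Z\le nd+9n^2\le(n+1)d$. Lemma \ref{lech} gives
\[
\len Z\le Cd,\qquad\text{where } C:=(n+1)!\,.
\]

Since $F$ is not versal, $h_Z(d+1)\ge1$. By Lemma \ref{small}, the function $h_Z$ is non-increasing between $d/2$ and $d+1$, with values in $\{1,\dots,3C\}$. Hence there is $j$ such that
\[
h_Z(j)=h_Z(j+1)=:e\le3C\qquad\text{and}\qquad 2\le a:=d-1-j\le3C+1 .
\]
Let $V\supset Z$ be the one-dimensional scheme given by Lemma \ref{curve}. Let $\II\subset\OO_V$ be the ideal sheaf of $Z$. The regularity statement in that lemma gives $H^0(\II_V(j))=H^0(\II_Z(j))$ and $H^1(\II_V(j))=H^1(\II_V(d))=0$. Since $F$ is not versal, $H^1(\II_Z(d))\ne0$. From the sequence $0\to\II_V\to\II_Z\to\II\to0$ we obtain, for $\MM:=\II(d-1)$,
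\begin{equation}\label{coh}
H^0(\MM(-a))=0\qquad\text{and}\qquad H^1(\MM(1))\neq0 .
\end{equation}

Let $\Gamma$ be the curve obtained from $V$ by removing isolated and embedded points. It has degree $e$. By \eqref{coh}, $\MM$ has no nonzero subsheaf of finite length, so it embeds in $\OO_\Gamma(d-1)$. All partial derivatives of $F$ are sections of $\MM$. Since $Z$ is finite and the coordinates are general, $\partial_{n-1}F$ is nonzero at the generic point of every component of $\Gamma$. Multiplication by it is therefore an injection
\begin{equation}\label{inj}
\OO_\Gamma\longrightarrow\MM
\end{equation}
whose cokernel has finite length. Call this length $b$.

The map $\pi=(x_0:x_1)\colon\Gamma\to\PP^1$ is finite. The sheaves $\pi_*\OO_\Gamma$ and $\pi_*\MM$ are torsion-free of rank $e$, so we can write
\[
\pi_*\OO_\Gamma=\bigoplus_{i=1}^e\OO(u_i)\qquad\text{and}\qquad\pi_*\MM=\bigoplus_{i=1}^e\OO(v_i).
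\]
By \eqref{coh} and \eqref{inj}, all $u_i$ and $v_i$ are less than $a$. The generic fibre of $\pi_*\OO_\Gamma$ is an algebra of dimension $e$, so it is spanned by the monomials in $y$ of degree at most $e-1$. Thus each $\OO(u_i)$ receives a nonzero map from some $\OO(-t)$ with $t\le e-1$, and $u_i\ge1-e$. It follows that $\chi(\OO_\Gamma)$ and $b=\sum v_i-\sum u_i$ are bounded.

The map $H^1(\OO_\Gamma(1))\to H^1(\MM(1))$ induced by \eqref{inj} is onto. By \eqref{coh}, some $u_i$ is therefore at most $-3$. Hence $e\ge4$.

Finally, let $Q$ be the determinant of the pushforward of \eqref{inj}. It is a nonzero binary form of degree $b$, and it annihilates the cokernel. So $Q\,\partial_iF$ lies in the image of $H^0(\OO_\Gamma(b))$, which is \eqref{rel}.
\end{proof}

\subsection{Counting the conditions}

Let $\Gamma$ be a curve of degree $e$ that is disjoint from $\{x_0=x_1=0\}$. Put $R_0:=\CC[x_0,x_1]$, and let $\KK$ be an algebraic closure of its fraction field. The ring $M:=\bigoplus_tH^0(\OO_\Gamma(t))$ is a free $R_0$-module of rank $e$. So $\mathcal A:=M\otimes_{R_0}\KK$ is a quotient of $\KK[y_1,\dots,y_{n-1}]$ of dimension $e$.

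\begin{lmm}\label{conditions}
Fix $\Gamma$ as above, and let $d\ge2e$.
\begin{enumerate}\itemsep=0pt
\item[\textup{(i)}] For fixed $Q\ne0$ and $P_1,\dots,P_{n-2}$, the equations \eqref{rel} impose at least $(e+n-3)(d-2e+2)$ linear conditions on forms of degree $d$.
\item[\textup{(ii)}] If $\Gamma$ is reduced, then being singular along $\Gamma$ imposes at least $ne(d-2e+2)$ linear conditions.
\end{enumerate}
\end{lmm}

\begin{proof}
In both cases the conditions imply $\Phi(F)=0$, where $\Phi$ is an $R_0$-linear map from $S=R_0[y]$ to a sum of copies of $M$. In (i) its components are $Q\partial_i-P_i\partial_{n-1}$. In (ii) it sends $F$ to the restrictions of $F,\partial_1F,\dots,\partial_{n-1}F$.

Suppose that $\Phi\otimes\KK$ has rank at least $\rho$ on the polynomials in $y$ of degree at most $2e-1$. Then $\rho$ monomials of such degrees have images that are independent over $R_0$. Multiplying them by binary forms, we see that $\Phi$ has rank at least $\rho(d-2e+2)$ on $S_d$. It remains to find $\rho$.

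Let $e_p$ be the length of $\mathcal A$ at a point $p$ of its spectrum. Since $\sum(e_p+1)\le2e$, polynomials of degree at most $2e-1$ take arbitrary values modulo all the ideals $\mm_p^{e_p+1}$ at once. In (ii) there are $e$ reduced points, and we may prescribe the value and the $n-1$ derivatives at each. So $\rho=ne$ works.

In (i), lift $P_i/Q\in\mathcal A$ to a polynomial $c_i\in\KK[y]$, and put $D_i:=\partial_i-c_i\partial_{n-1}$. Given $g\in\KK[y]$, the equation $D_1\varphi=g$ has a formal solution at each $p$. It is found recursively in powers of $y_1-y_1(p)$. Approximating these solutions modulo $\mm_p^{e_p+1}$, we find that $D_1$ maps the polynomials of degree at most $2e-1$ onto $\mathcal A$. The $n-3$ polynomials $y_2,\dots,y_{n-2}$ are killed by $D_1$, and they satisfy $D_iy_{i'}=\delta_{ii'}$. So $\rho=e+n-3$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Suppose first that $Z$ is finite for general $F\in Y$. The curves in Proposition \ref{relation} have finitely many possible Hilbert polynomials. So the choices of coordinates, $\Gamma$, $Q$ and $P_i$ are parametrized by a scheme of finite type that does not depend on $d$. Let $c$ be its dimension. Since $e\ge4$ is bounded, Lemma \ref{conditions}\,(i) gives
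\[
\codim Y\ge(n+1)(d-c')-c
\]
with $c'$ bounded. For large $d$ this exceeds $nd$, a contradiction.

So $Z$ has positive dimension. It contains no surface, since a surface imposes at least $\binom{d+2}2$ conditions, contrary to \eqref{nd}. Let $\Gamma$ be a reduced irreducible curve in $Z$, of degree $e$. Then $\Gamma\subset\overline Z$. A general hyperplane section shows that $H_\Gamma(d)\ge\sum_{j\le d}\min(j+1,e)$. By \eqref{nd}, $e\le n$ for large $d$.

The reduced irreducible curves of degree at most $n$ form a family of bounded dimension. If $e\ge2$, Lemma \ref{conditions}\,(ii) shows that $\codim Y$ is at least $2nd$ minus a bounded number, which is again too large. Hence $\Gamma$ is a line and $Y=\Lambda$.
\end{proof}

Together with Theorem \ref{count}, this proves the first assertion of Main Result \ref{mr2}.

\section{Counting beyond the threshold}\label{sharp}

The following theorem completes the proofs of Main Results \ref{mr1} and \ref{mr2}.

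\begin{thm}\label{fail}
Let $n$ and $d\ge3$ be as in Main Result \ref{mr4}. Put $k=n(d-2)+3$ and $\TT=\mathsf D_k$. Then $\mathsf P_\TT(d)>\mathsf N_\TT(d)$.
\end{thm}

\begin{proof}
By Main Result \ref{mr4}, the non-versal members of a general $\PP^k$ are finitely many general points of $\Lambda$, and there is at least one. None of them has isolated singularities. By Proposition \ref{zeros}, the zeros of $\sigma$ over the other members contribute $\mathsf N_\TT(d)$ to \eqref{euler}. An isolated zero contributes positively. In view of Proposition \ref{EP}, it suffices to show that a general $F\in\Lambda$ contains a finite nonzero number of schemes $\xi\in W$.

Choose coordinates in which the singular line is $\{y=0\}$. Then
\[
F=\sum_{i,j}a_{ij}(x_0,x_1)\,y_iy_j+(\text{terms of order at least three in }y),
\]
where $(a_{ij})$ is a general symmetric matrix of forms of degree $d-2$. Its determinant has $(n-1)(d-2)$ simple zeros, which we call pinch points. By Bertini's theorem, $F$ is smooth off the line.

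Let $\nu$ be the multiplicity of $\mathsf D_k$, which is $3$ for $n=2$ and $2$ for $n\ge3$. The multiplicity of $F$ is everywhere at most $\nu$.

At a pinch point $p$, split off $n-2$ of the variables $y_i$ by the Morse lemma with parameters. What remains is $y^2$ times a function with a simple zero along the line. Taking that function as a coordinate, we get the local equation
\[
f=xy^2+z_1^2+\dots+z_{n-2}^2 .
\]
For $\varepsilon\neq0$, the germ $f+\varepsilon x^{k-1}$ has type $\mathsf D_k$ and the same multiplicity as $f$. So the scheme with ideal $(f)+\mm_p^{q+1}$ lies in $W$.

Conversely, let $\xi\in W$ lie on $F$. It is supported at one point $p$, and $\mm_p^{q+1}\subset I_\xi\subset\mm_p^\nu$, since these conditions are closed. So $F$ has multiplicity exactly $\nu$ at $p$. Comparing lengths gives $I_\xi=(F)+\mm_p^{q+1}$.

It remains to see that $p$ is a pinch point. For $n=2$, these are the only triple points. For $n\ge3$, the jet of $F$ is a limit of multiples of jets of type $\mathsf D_k$. Its quadratic part thus has rank at most $n-2$, so $\det(a_{ij})$ vanishes at $p$.
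\end{proof}

\section{Low degree checks}

We compare Main Result \ref{mr1} with counts that can be made by hand. The polynomials are taken from \cite{Ka,BM}. For cubics, our range is $k\le4$.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\TT$ & $k$ & $\mathsf P_\TT(d)$ & $\mathsf P_\TT(3)$ & $\mathsf N_\TT(3)$\\
\hline
$\mathsf A_3$ & $3$ & $50d^2-192d+168$ & $42$ & $42$\\
$\mathsf A_4$ & $4$ & $60(d-3)(3d-5)$ & $0$ & $0$\\
$\mathsf D_4$ & $4$ & $15(d-2)^2$ & $15$ & $15$\\
\hline
$\mathsf D_5$ & $5$ & $12(d-2)(7d-19)$ & $24$ & $0$\\
\hline
\end{tabular}
\end{center}

A cubic with a tacnode is a conic together with a tangent line. Through six general points there are $2\binom62+2\cdot6=42$ of these, the two terms corresponding to a line through two of the points or through one. A cubic with an ordinary triple point consists of three concurrent lines, and $15$ of these pass through five general points. No cubic has a singularity $\mathsf A_4$ or $\mathsf D_5$.

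The last row illustrates Theorem \ref{fail}. The cubics containing a double line form a fourfold of degree $2^2\binom42=24$. Each general one has a single pinch point, and these account for the whole discrepancy.

For conics, our range is $k\le2$. The polynomial $12(d-1)(d-2)$ for one cusp correctly vanishes at $d=2$. The tacnode has $k=3$ and lies outside the range, which is why the value $-16$ in the introduction can occur.

\end{document}
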